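\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\pv}{pv}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Stable patterns in convex domains]{Stable patterns in convex domains\\
for fractional equations with Neumann data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Casten--Holland--Matano theorem fails for the fractional Laplacian of every order $s\in(0,1)$. Under the nonlocal Neumann condition, every unbalanced bistable nonlinearity has a nonconstant stable solution in a suitable ellipsoid, in all sufficiently large dimensions. For the regional fractional Laplacian and a cubic nonlinearity, we obtain such solutions in smooth, uniformly convex domains in an explicit range of dimensions, which includes dimension three when $s$ is small.
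\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Convexity and stable solutions}

A bistable reaction-diffusion equation in an isolated container has two stable constant states. A basic question is whether they can coexist in a nonconstant stable equilibrium, usually called a \emph{pattern}. For the Laplacian with homogeneous Neumann conditions, Casten and Holland~\cite{CH} and Matano~\cite{Ma} proved that this never happens in a bounded convex domain, whatever the nonlinearity and the dimension.

Dipierro, Soave and Valdinoci~\cite{DSV} investigated what remains of this theorem when the diffusion is fractional. They extended it to the spectral square root of the Neumann Laplacian. For the integral fractional Laplacian, they showed that a vanishing fractional normal derivative on the boundary gives no rigidity, even in the absence of a reaction. In their example, however, the values outside the domain are free, so the container is not isolated.

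There are two standard ways of isolating the container for the integral fractional Laplacian. The first is the nonlocal Neumann condition of Dipierro, Ros-Oton and Valdinoci~\cite{DRV}, under which a particle that jumps out of the domain immediately jumps back. The second is to suppress these jumps, which gives the regional fractional Laplacian, see~\cite{BBC}. Both problems are variational, conserve mass, and have only constant solutions when there is no reaction. For regularity and Liouville-type results on the first one we refer to~\cite{AFR, CTW}. To our knowledge, the validity of the Casten--Holland--Matano theorem was not known for either problem.

We prove that \emph{the theorem is false for both problems and for every} $s\in(0,1)$. The reason is that the effective strength of a nonlocal diffusion depends on the thickness of the domain. Convexity allows enough variation of the thickness to trap a front.

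Among the related results, the closest is due to Cabr\'e, C\'onsul and Kurzke~\cite{CCK}, who found patterns in convex planar domains for harmonic functions with a reaction on the whole boundary; see also~\cite{So}. There the reaction takes place on a closed curve, while here it takes place in the convex set itself. For integrable kernels and strong reactions there are discontinuous stable states~\cite{BC}, but this kind of pinning is not available for the fractional Laplacian. In the direction of rigidity, Liouville theorems for nonlocal bistable equations outside convex obstacles are proved in~\cite{BCHV}.

\subsection{The mathematical setting}

Let $s\in(0,1)$ and let $\Omega\subset\R^n$ be a bounded smooth domain. We write $K(X):=C_{n,s}|X|^{-n-2s}$ for the kernel of the operator $(-\Delta)^s$ with symbol $|\xi|^{2s}$. Given $f\in C^1(\R)$, the problem with the \emph{nonlocal Neumann condition} is
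\begin{equation}\label{NEU}
\begin{cases}
(-\Delta)^s u=f(u) & \text{in }\Omega,\\[2pt]
\displaystyle\int_\Omega\big(u(Z)-u(X)\big)K(Z-X)\,dX=0 & \text{for }Z\in\R^n\setminus\overline\Omega,
\end{cases}
\end{equation}
and the \emph{regional} problem is
\begin{equation}\label{REG}
\pv\int_\Omega\big(u(X)-u(Z)\big)K(X-Z)\,dZ=f(u(X))\qquad\text{for }X\in\Omega,
\end{equation}
with its natural boundary condition. Both are the Euler--Lagrange equations of
\[
\E(u):=\frac12\,\D(u)-\int_\Omega F(u),\qquad F(z):=\int_0^z f,
\]
where
\[
\D(u):=\frac12\iint\big(u(X)-u(Z)\big)^2K(X-Z)\,dX\,dZ .
\]
The double integral is taken over $\R^{2n}\setminus(\R^n\setminus\Omega)^2$ for~\eqref{NEU}, and over $\Omega\times\Omega$ for~\eqref{REG}. We denote by $\D(\cdot,\cdot)$ the associated bilinear form. The energy space $\HH$ consists of the measurable functions, on $\R^n$ or on $\Omega$ respectively, with $u|_\Omega\in L^2(\Omega)$ and $\D(u)<+\infty$.

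A bounded function $u\in\HH$ is a \emph{stable solution} if
\begin{equation}\label{STAB}
\D(u,\varphi)=\int_\Omega f(u)\,\varphi\quad\text{and}\quad
\D(\varphi)\ge\int_\Omega f'(u)\,\varphi^2\qquad\text{for all }\varphi\in\HH.
\end{equation}
It is a \emph{local minimizer} if $\E(u)\le\E(u+\varphi)$ for all $\varphi\in\HH$ with $\|\varphi\|_{L^\infty(\Omega)}$ sufficiently small. A local minimizer is a stable solution: one obtains~\eqref{STAB} for bounded $\varphi$ by differentiation, and then for all $\varphi$ by truncation.

We say that $f$ is \emph{unbalanced bistable} if
\begin{equation}\label{BIST}
f(0)=f(1)=0,\qquad f'(0)<0,\qquad f'(1)<0,\qquad \int_0^1f\ne0.
\end{equation}
The model case is the cubic
\begin{equation}\label{CUBIC}
f_a(u):=u(1-u)(u-a),\qquad a\in(0,1),\quad a\ne1/2 .
\end{equation}

\subsection{Patterns in ellipsoids for the nonlocal Neumann condition}

Our first result holds for all orders and all nonlinearities in the class~\eqref{BIST}.

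\begin{theorem}\label{TH:1}
Let $s\in(0,1)$ and let $f\in C^1(\R)$ satisfy~\eqref{BIST}. There exists $n_0=n_0(s,f)$ such that, for every $n\ge n_0$, there is an ellipsoid of revolution $\Omega\subset\R^n$ in which~\eqref{NEU} has a stable solution $u$ that is not constant in~$\Omega$.

Moreover, $0\le u\le1$ and $u$ is a local minimizer of~$\E$.
\end{theorem}

In the same ellipsoid there are no patterns for the Laplacian, by~\cite{CH, Ma}. When $f$ is smooth, there are none for its spectral square root either, by~\cite{DSV}.

The mechanism is the following. The ellipsoid is very flat, and the phase with lower potential spreads from its center, against the curvature of the front. Where the ellipsoid is thick, the front moves as in the whole space. Near the rim, almost every relevant jump leaves the domain and is followed by a second jump back. This multiplies the diffusion, and hence the effect of curvature, by a constant $c_s>1$. In high dimension the curvature is almost the same in the two regions. We can therefore choose the size of the ellipsoid so that the front advances in the first region and recedes in the second.

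The proof uses an exponentially weighted energy, as in the variational theory of traveling fronts (see e.g.~\cite{LMN}). The realization of log-concave weights by convex sets of high dimension is a classical device, which de Dios Pont~\cite{DP} used to disprove the hot spots conjecture in high dimension. The elimination of the exterior values in~\eqref{NEU} in favor of an effective kernel goes back to~\cite{Ab}.

\subsection{Patterns for the regional fractional Laplacian}

For~\eqref{REG}, a different construction gives an explicit range of dimensions.

\begin{theorem}\label{TH:2}
Let $s\in(0,1)$ and
\begin{equation}\label{DIM}
n>4\max\left\{(1+2s)^2,\ \frac1{(1-s)^2}\right\}-2 .
\end{equation}
Then, for every $a\ne1/2$ sufficiently close to $1/2$, there is a bounded smooth convex domain $\Omega\subset\R^n$, with positive principal curvatures, in which~\eqref{REG} with $f=f_a$ has a nonconstant stable solution~$u$.

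Moreover, $0\le u\le1$ and $u$ is a local minimizer of~$\E$.
\end{theorem}

In particular, patterns exist in convex domains of $\R^3$ when $s<(\sqrt5-2)/4$, and in every dimension $n\ge15$ when $s\le1/2$. The threshold in~\eqref{DIM} diverges as $s\to1$, that is, as one approaches the classical problem.

Here thin regions weaken the diffusion. The two terms in~\eqref{DIM} correspond to the two scalings of Gagliardo seminorms on thin films studied in~\cite{BS, BPS}, though we only need an elementary upper bound. We show that, in a suitable long convex domain, the energy of a transition layer is not a concave function of the enclosed volume. This contrasts with the concavity of the classical isoperimetric profile of a convex body~\cite{SZ}. A local minimizer is then obtained in the spirit of Kohn and Sternberg~\cite{KS}.

We do not claim that our dimensions are optimal, and the proof of Theorem~\ref{TH:1} gives no explicit value of~$n_0$. The planar case and the balanced case $a=1/2$ remain open.

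\subsection{Organization of the paper}

Section~\ref{S:TOOL} contains the auxiliary results. In Section~\ref{S:RIM} we study a one-dimensional problem which describes the rim of the ellipsoid, and in Section~\ref{S:ELL} we prove Theorem~\ref{TH:1}. Section~\ref{S:LAYER} deals with transition layers for the regional energy, and Section~\ref{S:LONG} with the proof of Theorem~\ref{TH:2}.

\section{Toolbox}\label{S:TOOL}

\subsection{Constrained minimizers and local minimizers}

In problem~\eqref{NEU}, among the functions with a given restriction to $\Omega$, the form $\D$ is minimized only by the one with
\[
u(Z)=\frac{\int_\Omega u(X)K(X-Z)\,dX}{\int_\Omega K(X-Z)\,dX}\qquad\text{for a.e. }Z\notin\overline\Omega .
\]
This extension preserves the bounds $0\le u\le1$ and the symmetries shared by $u|_\Omega$ and $\Omega$. It converges pointwise outside $\overline\Omega$ when the restrictions converge in $L^1(\Omega)$.

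In both problems $\D$ controls the seminorm of $H^s(\Omega)$, a space compactly embedded in $L^2(\Omega)$, see~\cite{DPV}. Hence Fatou's Lemma gives the following form of the direct method. Consider a nonempty class of functions in $\HH$ with values in $[0,1]$, defined by conditions on $u|_\Omega$ that are closed in $L^1(\Omega)$. Then $\E$ attains its minimum in this class, and the minimizers form a compact subset of $L^1(\Omega)$.

\begin{lemma}\label{L:SYM}
Let $f$ satisfy~\eqref{BIST}, and let $\mathcal G$ be a possibly trivial group of orthogonal maps preserving $\Omega$. Let $u\in\HH$ be $\mathcal G$-invariant, with $0\le u\le1$. Suppose that, for some $\eps>0$, $u$ minimizes $\E$ among the $\mathcal G$-invariant elements of
\[
\mathcal C:=\big\{w\in\HH:\ 0\le w\le1,\ \|w-u\|_{L^\infty(\Omega)}\le\eps\big\}.
\]
Then $u$ is a local minimizer.
\end{lemma}

\begin{proof}
Among the minimizers of $\E$ in $\mathcal C$, choose one, say $w$, with the largest integral over $\Omega$. For $O\in\mathcal G$, the function $w':=w\circ O$ is also a minimizer. Since
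\[
\E(\max\{w,w'\})+\E(\min\{w,w'\})\le\E(w)+\E(w'),
\]
so is $\max\{w,w'\}$. The choice of $w$ forces $w'=w$ a.e.\ in $\Omega$. For problem~\eqref{NEU}, the same then holds outside $\Omega$. Thus $w$ is invariant, and $u$ minimizes $\E$ in the whole of $\mathcal C$.

Finally, $0$ and $1$ are local maxima of $F$. So, if $\|\varphi\|_{L^\infty(\Omega)}$ is small, truncating $u+\varphi$ to $[0,1]$ produces an element of $\mathcal C$ without increasing the energy.
\end{proof}

\subsection{The radial heat kernel in high dimension}

Let $G^d_\tau(x):=(4\pi\tau)^{-d/2}e^{-|x|^2/(4\tau)}$ for $x\in\R^d$, and $G_\tau:=G^1_\tau$. We recall the subordination formulas
\begin{equation}\label{SUB}
K=\int_0^\infty G^n_\tau\,d\mu(\tau),\qquad \lambda^s=\int_0^\infty(1-e^{-\lambda\tau})\,d\mu(\tau),\qquad
d\mu(\tau):=\frac{s\,d\tau}{\Gamma(1-s)\,\tau^{1+s}}.
\end{equation}
For $t,r\in\R$, we set
\begin{equation}\label{PTAU}
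p_\tau(t,r):=e^{(t+r)/2-\tau/4}\,G_\tau(t-r)=e^t\,G_\tau(r-t-\tau).
\end{equation}
This kernel is symmetric, and $e^{-t}p_\tau(t,\cdot)$ is the Gaussian density with mean $t+\tau$ and variance $2\tau$.

In $\R^N$ we use the radial coordinate $t:=|x|-N$. In this coordinate the Lebesgue measure becomes $\sigma_N\,\rho_N(t)\,dt$ on $(-N,+\infty)$, where
\[
\sigma_N:=|S^{N-1}|\,N^{N-1},\qquad \rho_N(t):=(1+t/N)^{N-1}.
\]
Likewise, we write $\sigma_N\,p^N_\tau(t,r)\,dt\,dr$ for the image of $G^N_\tau(x-x')\,dx\,dx'$ under $(x,x')\mapsto(|x|-N,|x'|-N)$.

\begin{lemma}\label{L:HEAT}
As $N\to+\infty$, we have $p^N_\tau(t,r)\to p_\tau(t,r)$, locally uniformly with respect to $(\tau,t,r)\in(0,+\infty)\times\R^2$.
\end{lemma}

\begin{proof}
Let $N>3$ and $\eta:=\tau/((N+t)(N+r))$. In polar coordinates,
\[
p^N_\tau(t,r)=\sqrt{\rho_N(t)\rho_N(r)}\;G_\tau(t-r)\,\Phi_N,\qquad
\Phi_N:=(4\pi\eta)^{-\frac{N-1}2}\int_{S^{N-1}}e^{-\frac{|e_1-\omega|^2}{4\eta}}\,d\omega .
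\]
In terms of $\xi:=|e_1-\omega|\in(0,2)$, the measure of the sphere is given by $|S^{N-2}|\,\xi^{N-2}(1-\xi^2/4)^{(N-3)/2}\,d\xi$. Hence
\[
\Phi_N=\mathbb E\Big[\big(1-\eta\,Y_N/2\big)_+^{(N-3)/2}\Big],
\]
where $Y_N$ is a sum of $N-1$ squares of independent standard Gaussian variables. Now $Y_N/N\to1$ in probability, $N^2\eta\to\tau$, and the integrand is at most $1$. Therefore $\Phi_N\to e^{-\tau/4}$, locally uniformly. Since $\rho_N(t)\to e^t$, the claim follows.
\end{proof}

\subsection{The effect of two consecutive jumps}

For $y\ne0$ we consider the finite measure $d\mu_y(\tau):=G_\tau(y)\,d\mu(\tau)$ on $(0,+\infty)$, and we call $m_y$ its mass. Notice that $\int_\R\mu_y\,dy=\mu$, and in particular $\int_\R m_y\,dy=+\infty$.

\begin{lemma}\label{L:TWO}
There is a constant $c_s\in(1,+\infty)$ such that
\[
\int_\R\frac{\mu_y*\mu_y}{m_y}\,dy=c_s\,\mu .
\]
\end{lemma}

\begin{proof}
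Let $\tilde\mu$ be the measure on the left. For $M>0$,
\[
\tilde\mu\big((M,+\infty)\big)=\int_\R\frac{dy}{m_y}\iint_{\{\tau+\tau'>M\}}d\mu_y(\tau)\,d\mu_y(\tau').
\]
The substitution $(\tau,\tau',y)\mapsto(M\tau,M\tau',\sqrt M\,y)$ shows that this quantity is proportional to $M^{-s}$, as is $\mu((M,+\infty))$. It is finite, being at most $2\mu((M/2,+\infty))$. If we replace $\{\tau+\tau'>M\}$ by $\{\tau>M\}$, we remove a set of positive measure and obtain exactly $\mu((M,+\infty))$. Hence $c_s>1$.
\end{proof}

\subsection{Counting transitions}

Let $W(z):=\frac14z^2(1-z)^2$. For $A\subset\R^n$, we define
\[
\F(u;A):=\frac14\iint_{A\times A}\big(u(X)-u(Z)\big)^2K(X-Z)\,dX\,dZ+\int_AW(u).
\]
As a function of $A$, this energy is monotone, and superadditive on disjoint sets.

\begin{lemma}\label{L:CELL}
Let $Q_1,\dots,Q_m$, with $m\ge2$, be disjoint measurable subsets of $A$ such that $|Q_i|\ge1/D$ and $\operatorname{diam}(Q_i\cup Q_{i+1})\le D$. Given $u:A\to[0,1]$, let $\iota_i\in\{0,1\}$ minimize $\int_{Q_i}(u-\iota_i)^2$. Then
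\[
\sum_i\int_{Q_i}(u-\iota_i)^2+\#\{i:\ \iota_i\ne\iota_{i+1}\}\le C\,\F(u;A),
\]
with $C$ depending only on $n$, $s$ and $D$.
\end{lemma}

\begin{proof}
Let $Q:=Q_i\cup Q_{i+1}$, let $\bar u$ be the mean of $u$ on $Q$, and let $\iota\in\{0,1\}$ be closest to $\bar u$. The kernel is bounded below on $Q\times Q$, so $\int_Q(u-\bar u)^2\le C\F(u;Q)$. Also, $|\bar u-\iota|\le|\bar u-u|+4\sqrt{W(u)}$ pointwise. Consequently
\[
\int_{Q_i}(u-\iota_i)^2+\int_{Q_{i+1}}(u-\iota_{i+1})^2\le\int_Q(u-\iota)^2\le C\F(u;Q).
\]
If $\iota_i\ne\iota_{i+1}$, then $\iota\ne\iota_l$ for some $l\in\{i,i+1\}$, and so
\[
1/D\le|Q_l|\le2\int_{Q_l}(u-\iota)^2+2\int_{Q_l}(u-\iota_l)^2\le C\F(u;Q).
\]
We conclude by summing over even and odd $i$ separately.
\end{proof}

\section{Patterns in ellipsoids I: the problem near the rim}\label{S:RIM}

In this section and in the next one, $f$ satisfies~\eqref{BIST}. Replacing $u$ by $1-u$ and $f(z)$ by $-f(1-z)$ if necessary, we assume that $F(1)>0$. We fix $z_0\in(0,1)$ and $c_0>0$ such that
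\begin{equation}\label{Z0}
f(z)\le-c_0z\quad\text{for }z\in[0,z_0],
\end{equation}
and we note that $|f(z)|\le Cz$ and $|F(z)|\le Cz^2$ on $[0,1]$.

\subsection{The critical strength of the reaction}

Let $\|w\|^2:=\int_\R w^2e^t\,dt$, and let $\mathcal W$ be the set of measurable $w:\R\to[0,1]$ with $\|w\|<+\infty$. For $M\in(0,+\infty]$ we define
\[
J_M:=\int_0^Mp_\tau\,d\mu(\tau),\qquad
\B_M(w):=\frac12\iint_{\R^2}\big(w(t)-w(t')\big)^2J_M(t,t')\,dt\,dt',
\]
and we write $\B:=\B_\infty$. Let $\psi:=e^{t/2}w$, and let $\hat\psi$ be its unitary Fourier transform. By~\eqref{PTAU},
\[
\frac12\iint_{\R^2}\big(w(t)-w(t')\big)^2p_\tau(t,t')\,dt\,dt'=\int_\R\big(1-e^{-\tau(\xi^2+1/4)}\big)|\hat\psi|^2\,d\xi .
\]
Integrating with respect to $\mu$, we find that
\begin{equation}\label{FOU}
\B(w)=\int_\R\Big(\xi^2+\frac14\Big)^s|\hat\psi|^2\,d\xi\ge4^{-s}\|w\|^2
\end{equation}
and
\begin{equation}\label{TAIL}
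\B(w)\le\B_M(w)+\mu\big((M,+\infty)\big)\|w\|^2 .
\end{equation}
We set
\[
\Lambda_*:=\inf\left\{\frac{\B(w)}{2\int_\R F(w)e^t\,dt}:\ w\in\mathcal W,\ \int_\R F(w)e^t\,dt>0\right\}.
\]
This number is positive by~\eqref{FOU}. It is finite, since $F(1)>0$ and so smooth approximations of the indicator of an interval are admissible. Moreover, the infimum can be restricted to $\mathcal W\cap C^\infty_c(\R)$. Indeed, cutting off and mollifying $w$ preserves the bounds $0\le w\le1$ and approximates $\psi$ in $H^s(\R)$.

Thanks to Lemma~\ref{L:TWO}, we can now fix $\Lambda$ such that
\begin{equation}\label{LAMBDA}
\Lambda_*<\Lambda<c_s\Lambda_* .
\end{equation}

\subsection{The effective kernel}

For $t<0$, let
\[
g(t):=|t|^{1/2},\qquad b(t):=g(t)\,e^t .
\]
Integrals with weight $b$ are taken over $(-\infty,0)$, unless otherwise indicated. For $y\ne0$ and $t,r\in\R$, we set
\[
k_y(t,r):=\int_0^\infty p_\tau(t,r)\,d\mu_y(\tau),\qquad d_y(r):=\int_{-\infty}^0g(t)\,k_y(t,r)\,dt .
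\]
The function $k_y(t,r)$ is positive and continuous in $\{y\ne0\}$. For $t,t'<0$ and $w:(-\infty,0)\to[0,1]$, we define
\begin{align*}
j(t,t')&:=g(t)\,g(t')\iint_{\R^2}\frac{k_y(t,r)\,k_y(t',r)}{d_y(r)}\,dr\,dy,\\
\Q(w)&:=\frac12\iint_{(-\infty,0)^2}\big(w(t)-w(t')\big)^2j(t,t')\,dt\,dt' .
\end{align*}
For $R>1$, let $j_R$ be defined as $j$, with $\R^2$ replaced by
\[
\Sigma_R:=\{(r,y):\ |r|<R,\ 1/R<|y|<R\}.
\]
Let $\Q_R$ be defined as $\Q$, with kernel $j_R$ and domain $(-R,0)^2$. Then $\Q_R(w)$ increases to $\Q(w)$ as $R\to+\infty$, and
\begin{equation}\label{QR}
\Q_R(w)=\int_{-R}^0w^2q_R\,b-\iint_{(-R,0)^2}w(t)\,w(t')\,j_R(t,t')\,dt\,dt',
\end{equation}
where $q_R(t):=b(t)^{-1}\int_{-R}^0j_R(t,t')\,dt'$.

\begin{lemma}\label{L:KER}
The following statements hold.
\begin{itemize}
\item[(i)] $j_R(t,t')\le C_R\,b(t)\,b(t')$ on $(-R,0)^2$, for some $C_R>0$.
\item[(ii)] As $R\to+\infty$, $q_R\to+\infty$ uniformly on bounded subsets of $(-\infty,0)$.
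\item[(iii)] If $M\in(0,+\infty)$ and $t<t'<0$, then
\[
j(t,t')\ge c_s\,\frac{g(t)\,g(t')}{(1+\sqrt M+|t|)^{1/2}}\,J_M(t,t').
\]
\end{itemize}
\end{lemma}

\begin{proof}
Statement (i) holds because $k_y(t,r)$ lies between two positive constants when $t\in[-R,0]$ and $(r,y)\in\Sigma_R$. Next,
\[
q_R(t)=e^{-t}\iint_{\Sigma_R}k_y(t,r)\,\frac{\int_{-R}^0g(t')k_y(t',r)\,dt'}{d_y(r)}\,dr\,dy .
\]
The right-hand side is continuous in $t\in(-\infty,0]$. As $R\to+\infty$, it increases to $e^{-t}\iint_{\R^2} k_y(t,r)\,dr\,dy=\int_\R m_y\,dy=+\infty$. So (ii) follows by compactness.

To prove (iii), let $\xi$ be a Gaussian variable with mean $\tau$ and variance $2\tau$. We have $(r+\xi)_-\le|r|+e^{-\xi}$ and $\mathbb E[e^{-\xi}]=1$. Thus
\[
\int_{-\infty}^0g(t)\,p_\tau(t,r)\,dt=e^r\,\mathbb E\big[(r+\xi)_-^{1/2}\big]\le e^r(1+|r|)^{1/2},
\]
and therefore
\begin{equation}\label{DEN}
d_y(r)\le m_y\,e^r(1+|r|)^{1/2}.
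\end{equation}
By~\eqref{PTAU}, the function
\[
r\mapsto\frac{p_\tau(t,r)\,p_{\tau'}(t',r)\,e^{-r}}{p_{\tau+\tau'}(t,t')}=\frac{G_\tau(t-r)\,G_{\tau'}(r-t')}{G_{\tau+\tau'}(t-t')}
\]
is a Gaussian density, with mean in $[t,t']$ and variance $2\tau\tau'/(\tau+\tau')$. If $\tau+\tau'\le M$, the mean of $|r|$ for this density is at most $|t|+\sqrt M$. Jensen's inequality then gives
\[
\int_\R\frac{p_\tau(t,r)\,p_{\tau'}(t',r)}{e^r(1+|r|)^{1/2}}\,dr\ge\frac{p_{\tau+\tau'}(t,t')}{(1+\sqrt M+|t|)^{1/2}} .
\]
We integrate over $\{\tau+\tau'\le M\}$ with respect to $m_y^{-1}\,d\mu_y(\tau)\,d\mu_y(\tau')\,dy$. Using~\eqref{DEN} on the left and Lemma~\ref{L:TWO} on the right, we obtain (iii).
\end{proof}

\subsection{Coercivity for functions of small mass}

The next result expresses the fact that the front cannot cross the thin region. It does not follow from $f'(0)<0$ alone, because a function of small mass may be equal to $1$ on a half-line.

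\begin{proposition}\label{P:COER}
There exist $v_0,\delta>0$ such that
\[
\frac12\,\Q(w)-\Lambda\int F(w)\,b\ge\Lambda\delta\int w^2\,b
\]
for every measurable $w:(-\infty,0)\to[0,1]$ with $\int w^2b\le v_0$.
\end{proposition}

\begin{proof}
Choose $\gamma\in(\Lambda/\Lambda_*,c_s)$. By the definition of $\Lambda_*$, \eqref{FOU} and~\eqref{TAIL}, there are $\eps>0$ and $M<+\infty$ such that, with $H(z):=F(z)+3\eps z^2$,
\begin{equation}\label{GAP}
\frac\gamma2\,\B_M(w)\ge\Lambda\int_\R H(w)\,e^t\,dt\qquad\text{for all }w\in\mathcal W .
\end{equation}
We claim that there is $C_1>0$ such that
\begin{equation}\label{CLAIM}
\frac12\,\Q(w)\ge\Lambda\int\big(F(w)+2\eps w^2\big)\,b-C_1\Big(\int w\,b\Big)^2
\end{equation}
for every measurable $w:(-\infty,0)\to[0,1]$.

To prove this, extend $w$ by zero and take $\kappa>0$ with $\vartheta:=(1+\kappa)^2\gamma/c_s<1$. By Lemma~\ref{L:KER}(iii), there is $L\ge1$ such that
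\begin{equation}\label{COMP}
c_s\,g(t')\,J_M(t,t')\le(1+\kappa)\,j(t,t')\qquad\text{for }t<t'<-L .
\end{equation}
For $\ell>L$, let $\chi_\ell(t):=\min\{1,(-t-\ell)_+\}$ and $w_\ell:=\chi_\ell w\in\mathcal W$. If $t<t'$, then
\[
\big(w_\ell(t)-w_\ell(t')\big)^2\le(1+\kappa)\,\mathbf 1_{\{t'<-\ell\}}\big(w(t)-w(t')\big)^2+C\,w(t)^2\big(\chi_\ell(t)-\chi_\ell(t')\big)^2,
\]
and the last term vanishes if $t\ge-L$. We integrate in $\ell\in(L,+\infty)$ with respect to $d\nu(\ell):=d\ell/(2\sqrt\ell)$, using that
\[
\int\mathbf 1_{\{t'<-\ell\}}\,d\nu\le g(t')\,\mathbf 1_{\{t'<-L\}},\qquad
\int\big(\chi_\ell(t)-\chi_\ell(t')\big)^2d\nu\le(t-t')^2 .
\]
Since
\[
\int_\R(t-t')^2J_M(t,t')\,dt'=e^t\int_0^M(2\tau+\tau^2)\,d\mu(\tau)=Ce^t,
\]
we deduce from~\eqref{COMP} that
\begin{equation}\label{KIN}
\gamma\int\B_M(w_\ell)\,d\nu\le\vartheta\,\Q(w)+C\int_{-\infty}^{-L}w^2e^t\,dt .
\end{equation}
For $t<-L$, we have $w_\ell(t)=w(t)$ if $\ell\le|t|-1$, and $w_\ell(t)=0$ if $\ell\ge|t|$. Hence
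\[
\int H(w_\ell(t))\,d\nu\ge H(w(t))\,g(t)-C\,w(t)^2 .
\]
For $t\ge-L$, the integral on the left vanishes. So, applying~\eqref{GAP} to $w_\ell$, integrating in $\ell$ and using~\eqref{KIN}, we get
\[
\frac\vartheta2\,\Q(w)\ge\Lambda\int_{-\infty}^{-L}H(w)\,b-C\int_{-\infty}^{-L}w^2e^t\,dt .
\]
Now $e^t/b(t)\to0$ as $t\to-\infty$. Thus there are $L'>L$ and $C'>0$, independent of $w$, such that
\[
\frac\vartheta2\,\Q(w)\ge\Lambda\int\big(F(w)+2\eps w^2\big)\,b-C'\int_{-L'}^0w^2\,b .
\]
On the other hand, by~\eqref{QR} and Lemma~\ref{L:KER}(i)--(ii), for a fixed large $R$,
\[
\frac{1-\vartheta}2\,\Q(w)\ge\frac{1-\vartheta}2\,\Q_R(w)\ge C'\int_{-L'}^0w^2\,b-C_1\Big(\int w\,b\Big)^2 .
\]
Adding the last two inequalities proves~\eqref{CLAIM}.

We remove the last term of~\eqref{CLAIM} by a truncation. If $\alpha\in(0,z_0/2)$ is small and $\delta:=c_0\alpha/2$, then
\begin{equation}\label{TRUNC}
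F(z)+\delta z^2\le F\big((z-\alpha)_+\big)+\eps\,(z-\alpha)_+^2\qquad\text{for }z\in[0,1].
\end{equation}
Indeed, for $z\le z_0$, \eqref{Z0} gives $F(z)-F((z-\alpha)_+)\le-\frac{c_0}2z\min\{z,\alpha\}\le-\delta z^2$. For $z\ge z_0$, it suffices that $\alpha\max_{[0,1]}|f|+\delta\le\eps z_0^2/4$.

Let $v_0:=\Lambda\eps\alpha^2/C_1$, suppose that $\int w^2b\le v_0$, and set $\tilde w:=(w-\alpha)_+$. By the Cauchy--Schwarz and Chebyshev inequalities,
\[
C_1\Big(\int\tilde w\,b\Big)^2\le\frac{C_1v_0}{\alpha^2}\int\tilde w^2\,b=\Lambda\eps\int\tilde w^2\,b .
\]
Since $\Q(w)\ge\Q(\tilde w)$, the result follows from~\eqref{CLAIM}, applied to $\tilde w$, and~\eqref{TRUNC}.
\end{proof}

\section{Patterns in ellipsoids II: proof of Theorem~\ref{TH:1}}\label{S:ELL}

Let $N:=n-1$. For $\theta>0$, we consider the ellipsoid
\[
\Omega_{N,\theta}:=\left\{(x,y)\in\R^N\times\R:\ \frac{|x|^2}{N^2}+\frac{2y^2}{N\theta^2}<1\right\}.
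\]
In the coordinate $t=|x|-N$, it is the set where $t<0$ and
\[
|y|<h(t):=\theta\,g(t)\sqrt{1+t/(2N)} .
\]
In this section $\D$ is the form of problem~\eqref{NEU} in $\Omega_{N,\theta}$, and
\[
\E_\Lambda(u):=\frac12\,\D(u)-\Lambda\int_{\Omega_{N,\theta}}F(u).
\]
A function $u:\R^n\to[0,1]$ is called \emph{radial} if it depends only on $(t,y)$. For such a function and $t\in(-N,0)$, let $\langle u\rangle(t)$ be the mean of $u(t,\cdot)$ on $(-h(t),h(t))$. For any continuous $\Psi$,
\begin{equation}\label{VOL}
\frac1{2\theta\sigma_N}\int_{\Omega_{N,\theta}}\Psi(u)=\int_{-\infty}^0\langle\Psi(u)\rangle\,b_N,\qquad b_N:=\frac{\rho_N\,h}\theta ,
\end{equation}
where $b_N$ and the means are extended by zero for $t\le-N$. For $N\ge2$ we have $b_N\le|t|^{1/2}e^{t/2}$, and so $b_N\to b$ in $L^1((-\infty,0))$. We fix $v$ such that
\begin{equation}\label{VFIX}
0<v<\min\Big\{v_0,\ z_0^2\int b\Big\}.
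\end{equation}

\subsection{An energy barrier in the thin region}

\begin{proposition}\label{P:BAR}
There exist $\theta_0>0$ and $N_0$ with the following property. If $\theta\le\theta_0$ and $N\ge N_0$, then $\E_\Lambda(u)>0$ for every radial $u$ with $\int_{\Omega_{N,\theta}}u^2=2\theta\sigma_Nv$.
\end{proposition}

\begin{proof}
Otherwise, there are $\theta_i\to0$, $N_i\to+\infty$ and radial functions $u_i$ that satisfy the constraint and $\E_\Lambda(u_i)\le0$. Up to a subsequence, $\langle u_i\rangle\to w$ and $\langle(u_i-w)^2\rangle\to\varrho$ weakly$^*$ in $L^\infty((-\infty,0))$, with $0\le w\le1$ and $\varrho\ge0$. Then $\langle u_i^2\rangle\to w^2+\varrho$ in the same sense.

Fix $R>1$. For large $i$, the set of points with coordinates $(r,y)\in\Sigma_R$ lies outside the ellipsoid. In $\D(u_i)$ we keep only the interactions between this set and the points $(t,y')$ of the ellipsoid with $t>-R$. By Lemma~\ref{L:HEAT} and Fatou's Lemma, applied along convergent sequences of points,
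\[
\int_0^\infty p^{N_i}_\tau(t,r)\,G_\tau(y-y')\,d\mu(\tau)\ge(1-o(1))\,k_y(t,r),
\]
uniformly for $(r,y)\in\Sigma_R$, $t\in(-R,0)$ and $|y'|\le\theta_i\sqrt R$. Recalling~\eqref{SUB}, we obtain
\[
\frac{\D(u_i)}{2\theta_i\sigma_{N_i}}\ge(1-o(1))\iint_{\Sigma_R}\left[\int_{-R}^0\big\langle(u_i-u_i(r,y))^2\big\rangle\,d\pi_{r,y}\right]dr\,dy,
\]
where $d\pi_{r,y}:=g(t)k_y(t,r)\,dt$ on $(-R,0)$. The mass of $\pi_{r,y}$ is at most $d_y(r)$. So, minimizing over the value $u_i(r,y)$, we see that the bracket is at least
\[
\frac1{d_y(r)}\left[\int d\pi_{r,y}\int\langle u_i^2\rangle\,d\pi_{r,y}-\Big(\int\langle u_i\rangle\,d\pi_{r,y}\Big)^2\right].
\]
The integral of this expression over $\Sigma_R$ equals
\[
\int_{-R}^0\langle u_i^2\rangle\,q_R\,b-\iint_{(-R,0)^2}\langle u_i\rangle(t)\,\langle u_i\rangle(t')\,j_R(t,t')\,dt\,dt' .
\]
Since $j_R$ is bounded, both terms pass to the limit. By~\eqref{QR}, \eqref{VOL} and $\E_\Lambda(u_i)\le0$,
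\begin{equation}\label{LIMINF}
\Q_R(w)+\int_{-R}^0\varrho\,q_R\,b\le2\Lambda\liminf_{i\to+\infty}\int\langle F(u_i)\rangle\,b_{N_i} .
\end{equation}
The right-hand side is finite and independent of $R$, so Lemma~\ref{L:KER}(ii) gives $\varrho=0$. Therefore $\int\langle(u_i-w)^2\rangle\,b\to0$, which implies that $\int w^2b=v$ and $\int\langle F(u_i)\rangle\,b_{N_i}\to\int F(w)\,b$. Letting $R\to+\infty$ in~\eqref{LIMINF}, we find $\Q(w)\le2\Lambda\int F(w)\,b$. This contradicts Proposition~\ref{P:COER}.
\end{proof}

\subsection{Negative energy in the thick region}

\begin{lemma}\label{L:NEG}
Let $\theta>0$. For all sufficiently large $N$, there is a radial function $u\in C^\infty_c(\Omega_{N,\theta})$ with $\E_\Lambda(u)<0$ and $\int u^2<2\theta\sigma_Nv$.
\end{lemma}

\begin{proof}
Let $\phi\in C^\infty_c(\R^2;[0,1])$ be supported in $\mathcal P:=\{t<0,\ |y|<\theta g(t)\}$. For large $N$, the function $u_N(x,y):=\phi(|x|-N,y)$ is supported in $\Omega_{N,\theta}$. Hence, by~\eqref{SUB},
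\[
\D(u_N)=\int_0^\infty\left[\int_{\R^n}(u_N-G^n_\tau*u_N)\,u_N\right]d\mu(\tau).
\]
The bracket is nonnegative and at most
\[
\min\big\{\|u_N\|_{L^2}^2,\ \tau\|\nabla u_N\|_{L^2}^2\big\}\le C\sigma_N\min\{1,\tau\}.
\]
Let $\psi:=e^{t/2}\phi$. By Lemma~\ref{L:HEAT}, the bracket divided by $\sigma_N$ converges to $\int_{\R^2}(1-e^{-\tau(|\xi|^2+1/4)})|\hat\psi|^2\,d\xi$. By dominated convergence,
\[
\frac{\E_\Lambda(u_N)}{\sigma_N}\to\mathcal I(\phi):=\frac12\int_{\R^2}\Big(|\xi|^2+\frac14\Big)^s|\hat\psi|^2\,d\xi-\Lambda\iint_{\R^2}F(\phi)\,e^t\,dt\,dy .
\]
Also, $\sigma_N^{-1}\int u_N^2\to\iint\phi^2e^t$. It is thus enough to find $\phi$ as above with $\mathcal I(\phi)<0$ and $\iint\phi^2e^t<2\theta v$.

Since $\Lambda>\Lambda_*$, there is $w\in\mathcal W\cap C^\infty_c(\R)$ with $I_0:=\frac12\B(w)-\Lambda\int F(w)e^t<0$. For $D>1$, let $\zeta\in C^\infty_c((-D-1,D+1);[0,1])$ be equal to $1$ on $[-D,D]$, with $|\zeta'|\le2$. We have $(|\xi|^2+\frac14)^s\le(\xi_1^2+\frac14)^s+|\xi_2|^{2s}$ and
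\[
\int_\R|\xi_2|^{2s}|\hat\zeta|^2\,d\xi_2\le\|\zeta\|_{L^2}^{2-2s}\|\zeta'\|_{L^2}^{2s}\le CD^{1-s}.
\]
So $\phi_0(t,y):=w(t)\zeta(y)$ satisfies $\mathcal I(\phi_0)\le2DI_0+CD^{1-s}<0$, for a fixed large $D$.

Finally, let $\phi(t,y):=\phi_0(t+T,y)$. The translation multiplies both $\mathcal I(\phi_0)$ and $\iint\phi_0^2e^t$ by $e^{-T}$. For large $T$ it also brings the support inside $\mathcal P$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{TH:1}]
Take $\theta:=\theta_0$ and any sufficiently large $N$. Let $u$ minimize $\E_\Lambda$ among the radial functions with $\int_{\Omega_{N,\theta}}u^2\le2\theta\sigma_Nv$. By Lemma~\ref{L:NEG}, $\E_\Lambda(u)<0$. By Proposition~\ref{P:BAR}, the constraint then holds with strict inequality. Lemma~\ref{L:SYM}, applied to $\Lambda f$ and to the group $O(N)$ acting on $x$, shows that $u$ is a local minimizer of $\E_\Lambda$.

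If $u$ were equal to a constant $z$ in $\Omega_{N,\theta}$, then $z^2\int b_N\le v$. For large $N$, \eqref{VFIX} would give $z\le z_0$. Hence $F(z)\le0$ and $\E_\Lambda(u)\ge0$, a contradiction.

To conclude, let $\ell:=\Lambda^{1/(2s)}$. For every $w$, the energy $\E$ of $w(\cdot/\ell)$ in the ellipsoid $\ell\,\Omega_{N,\theta}$ equals $\ell^{n-2s}\E_\Lambda(w)$. So $u(\cdot/\ell)$ is the desired solution.
\end{proof}

\section{The regional problem I: the energy of a transition layer}\label{S:LAYER}

From now on we assume~\eqref{DIM}. Equivalently,
\begin{equation}\label{BETA}
\frac{n+2}4\,\beta_s^2>1,\qquad\text{where}\quad\beta_s:=\min\Big\{\frac1{1+2s},\ 1-s\Big\}.
\end{equation}
In particular $k:=n-2\ge1$. We use Cartesian coordinates $X=(t,x,y)\in\R\times\R^k\times\R$.

For $L,h>0$, let $\omega_{L,h}:=(0,L)^k\times(0,h)$. We define $e(L,h)$ as the infimum of $\F(u;\R\times\omega_{L,h})$ among the measurable functions with values in $[0,1]$ such that, for some $R>0$, $u=1$ for $t<-R$ and $u=0$ for $t>R$.

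\begin{lemma}\label{L:E}
The function $e$ is positive, finite, continuous, and nondecreasing in each variable. The limit
\[
S(h):=\lim_{L\to+\infty}L^{-k}e(L,h)
\]
exists in $(0,+\infty)$, and $\xi\mapsto\log S(e^\xi)$ is Lipschitz on $\R$. Moreover,
\begin{equation}\label{THIN}
S(h)\le C\,h^{1+\beta_s}\,(1+|\log h|)\qquad\text{for }h\le1.
\end{equation}
\end{lemma}

\begin{proof}
Positivity follows from Lemma~\ref{L:CELL}, with the cells $(i,i+1)\times\omega_{L,h}$. Monotonicity follows by restricting competitors. Stretching some of the coordinates increases distances, and so multiplies $\F$ at most by the square of the Jacobian. Thus
\begin{equation}\label{STRETCH}
e(\lambda L,h)\le\lambda^{2k}e(L,h)\quad\text{and}\quad e(L,\lambda h)\le\lambda^2e(L,h)\qquad\text{for }\lambda\ge1 .
\end{equation}

Let $h\le1$ and $d:=h^{\beta_s}\in[h,1]$. The competitor $u(t):=\min\{1,t_-/d\}$ satisfies
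\[
\int_\R\big(u(t+z)-u(t)\big)^2dt\le\min\{z^2/d,\ |z|\}.
\]
The integral of $K(z,\cdot,\cdot)$ over $\R^k\times I$, for any interval $I$ of length $h$, is at most $C\min\{|z|^{-1-2s},\,h|z|^{-2-2s}\}$. Therefore
\[
\frac{e(L,h)}{L^k}\le Ch\left(d+\frac{h^{2-2s}}d+\frac hd\int_h^dz^{-2s}\,dz+h\,d^{-2s}\right).
\]
By the definition of $\beta_s$, the second and fourth terms in the parentheses are at most $d$. The integral is at most $(h^{1-2s}+d^{1-2s})|\log h|$, so the third term is at most $2d\,|\log h|$. Hence $\sup_LL^{-k}e(L,h)$ obeys the bound in~\eqref{THIN}. By~\eqref{STRETCH} and monotonicity, this supremum is finite for every $h$, and $e$ is continuous.

By superadditivity, $e(L',h)\ge\lfloor L'/L\rfloor^k\,e(L,h)$. So the limit $S(h)$ exists and equals the supremum. Finally, $S(h)\le S(\lambda h)\le\lambda^2S(h)$ for $\lambda\ge1$, which is the Lipschitz property.
\end{proof}

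We now show that~\eqref{THIN} prevents the layer energy from being concave with respect to the volume. This is the only step that needs the full strength of~\eqref{DIM}.

\begin{proposition}\label{P:THREE}
There exist $L_0,h_0,\lambda,c,t_0>0$, with $2t_0\max\{1,\lambda\}<1$, such that the functions
\begin{gather*}
L(t):=L_0(1+\lambda t),\qquad h(t):=h_0(1+t),\\
E(t):=e\big(L(t),h(t)\big),\qquad B(t):=\int_{-2t_0}^tL(r)^k\,h(r)\,dr
\end{gather*}
satisfy
\begin{equation}\label{THREE}
E(\pm t_0)-c\,B(\pm t_0)>E(0)-c\,B(0).
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{BETA}, we can fix $\beta\in(0,\beta_s)$ with $(n+2)\beta^2>4$. The function
\[
\phi(\xi):=\log S(e^\xi)-(1+\beta)\,\xi
\]
is Lipschitz, and it tends to $-\infty$ as $\xi\to-\infty$, by~\eqref{THIN}. Hence, for small $\eps>0$, the minimum of $\phi(\xi)+\eps\xi^2$ on $(-\infty,0]$ is attained at some $\xi_0<0$. We also require that $2\eps<\frac{n+2}4\beta^2-1$.

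Set $h_0:=e^{\xi_0}$, $q:=\beta-2\eps\xi_0>\beta$ and $\lambda:=q/2$. By minimality,
\[
S(h_0e^z)\ge S(h_0)\,e^{(1+q)z-\eps z^2}\qquad\text{for small }|z| .
\]
Consequently, for small $|t|$,
\begin{equation}\label{TOUCH}
(1+\lambda t)^k\,S(h(t))\ge S(h_0)\,P(t),\qquad P(t):=(1+\lambda t)^k(1+t)^{1+q}e^{-\eps\log^2(1+t)} .
\end{equation}
We have $P(0)=1$,
\[
P'(0)=k\lambda+1+q\qquad\text{and}\qquad P''(0)=P'(0)^2-k\lambda^2-1-q-2\eps .
\]
So the function
\[
\Theta(t):=P(t)-1-P'(0)\int_0^t(1+\lambda r)^k(1+r)\,dr
\]
satisfies $\Theta(0)=\Theta'(0)=0$ and
\[
\Theta''(0)=P''(0)-(k\lambda+1)P'(0)=k\lambda(q-\lambda)+q^2-1-2\eps=\frac{n+2}4\,q^2-1-2\eps>0 .
\]
We fix $t_0>0$ so small that $2t_0\max\{1,\lambda\}<1$, that $\Theta(\pm t_0)>0$, and that~\eqref{TOUCH} holds at $\pm t_0$. With $c:=S(h_0)P'(0)/h_0$, Lemma~\ref{L:E} gives
\[
\lim_{L_0\to+\infty}\frac{E(\pm t_0)-E(0)-c\big(B(\pm t_0)-B(0)\big)}{L_0^k}\ge S(h_0)\,\Theta(\pm t_0)>0 .
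\]
Thus~\eqref{THREE} holds for large $L_0$.
\end{proof}

\section{The regional problem II: proof of Theorem~\ref{TH:2}}\label{S:LONG}

We keep the objects given by Proposition~\ref{P:THREE}, and we fix $T$ with $B(T)>2B(t_0)$. The sets $\omega(t):=\omega_{L(t),h(t)}$ increase with $t$. For large $\ell$, we consider
\[
\Pi_\ell:=\big\{(t,x,y):\ -2t_0<t/\ell<T,\ (x,y)\in\omega(t/\ell)\big\}.
\]
This is a convex polytope, because $L$ and $h$ are affine. We measure the volume of the phase $u=1$ by means of $V(z):=3z^2-2z^3$.

\begin{lemma}\label{L:LOW}
Let $\bar t\in[-t_0,t_0]$. Suppose that, along a sequence $\ell\to+\infty$, the functions $u_\ell:\Pi_\ell\to[0,1]$ satisfy $\ell^{-1}\int_{\Pi_\ell}V(u_\ell)\to B(\bar t)$. Then
\[
\liminf_{\ell\to+\infty}\F(u_\ell;\Pi_\ell)\ge E(\bar t).
\]
\end{lemma}

\begin{proof}
We may assume that the energies converge to a finite limit. We apply Lemma~\ref{L:CELL} to the cells $Q_i:=\Pi_\ell\cap\{i<t<i+1\}$, for the integers $i$ with $(i,i+1)\subset(-2t_0\ell,T\ell)$. These cells cover $\Pi_\ell$ up to a set of bounded measure. We find that
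\begin{equation}\label{CLOSE}
\sum_i\int_{Q_i}(u_\ell-\iota_i)^2\le C,
\end{equation}
and that $\iota_i\ne\iota_{i+1}$ for a bounded number of indices. Up to a subsequence, this number is constant and the corresponding ratios $i/\ell$ converge. We may also assume that $t\mapsto\iota_{\lfloor\ell t\rfloor}$ converges a.e.\ to the indicator of a finite union of intervals $I\subset(-2t_0,T)$. Since $|V(z)-\iota|\le3(z-\iota)^2$ for $z\in[0,1]$ and $\iota\in\{0,1\}$, it follows from~\eqref{CLOSE} that $\int_IB'=B(\bar t)$.

The indicator of $I$ has a jump at some $t_*\in[\bar t,T)$. Otherwise it would be a.e.\ constant on $(\bar t-\eta,T)$ for some $\eta>0$. Then $\int_IB'$ would be either smaller than $B(\bar t)$, or at least $B(T)-B(\bar t)>B(\bar t)$.

Fix a small $\eta>0$ and let $\omega:=\omega(t_*-2\eta)$. For large $\ell$, the label $\iota_i$ has a constant value $\iota_\pm$ on the cells that meet the slab $\{\eta<\pm(t/\ell-t_*)<2\eta\}$, and $\iota_+\ne\iota_-$. Each slab contains at least $\eta\sqrt\ell/4$ disjoint cylinders in $\Pi_\ell$ with cross-section $\omega$ and length $2\sqrt\ell$. By~\eqref{CLOSE} and superadditivity, we can choose one of them in each slab, say $A_\pm:=(\alpha_\pm-\sqrt\ell,\alpha_\pm+\sqrt\ell)\times\omega$, so that
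\begin{equation}\label{GOOD}
\F(u_\ell;A_\pm)+\int_{A_\pm}(u_\ell-\iota_\pm)^2\to0 .
\end{equation}
On $\R\times\omega$ we define
\[
\tilde u:=\begin{cases}
u_\ell&\text{if }\alpha_-\le t\le\alpha_+,\\
\iota_\pm+(1-|t-\alpha_\pm|)_+\,(u_\ell-\iota_\pm)&\text{if }\pm(t-\alpha_\pm)>0,
\end{cases}
\]
where it is understood that $\tilde u=\iota_\pm$ for $\pm(t-\alpha_\pm)\ge1$. On $A_\pm$, the function $\tilde u-\iota_\pm$ is the product of $u_\ell-\iota_\pm$ and a $1$-Lipschitz function with values in $[0,1]$. Since $\min\{1,|Z|^2\}K(Z)$ is integrable and $W(\tilde u)\le(\tilde u-\iota_\pm)^2$, \eqref{GOOD} implies that $\F(\tilde u;A_\pm)\to0$.

It remains to consider the pairs of points which lie neither both in $[\alpha_-,\alpha_+]\times\omega$, nor both in $A_+$, nor both in $A_-$. Let $t'<t$ be their first coordinates. Suppose that $t>\alpha_+$, the case $t'<\alpha_-$ being symmetric. If $\tilde u$ takes different values at the two points, then $t'<\alpha_++1$, and so $t-t'\ge\sqrt\ell-1$. The total contribution of such pairs is therefore at most
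\[
C\int_{\sqrt\ell-1}^{\infty}(z+1)\,z^{-n-2s}\,dz\to0 .
\]
Up to a reflection in $t$, the function $\tilde u$ is a competitor in the definition of $E(t_*-2\eta)$. Hence
\[
E(t_*-2\eta)\le\F(\tilde u;\R\times\omega)\le\F(u_\ell;\Pi_\ell)+o(1).
\]
We let $\ell\to+\infty$ and then $\eta\to0$. The result follows because $E$ is continuous and nondecreasing, and $t_*\ge\bar t$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{TH:2}]
By~\eqref{THREE}, there is $\delta>0$ such that
\begin{equation}\label{DELTA}
E(\pm t_0)-cB(\pm t_0)\ge E(0)-cB(0)+3\delta .
\end{equation}
We choose a Lipschitz function $U:\R^n\to[0,1]$, with $U=1$ for $t<-R$ and $U=0$ for $t>R$ for some $R$, such that
\[
\F(U;\R\times\omega(0))<E(0)+\delta .
\]
To find it, subtract a Lipschitz competitor from an almost optimal one. The difference has bounded support and lies in $H^s$ of the cylinder. It can therefore be approximated in $H^s$ by Lipschitz functions supported in a fixed bounded set, see~\cite{DPV}. We add back the Lipschitz competitor, extend to $\R^n$, and truncate to $[0,1]$.

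We have $\Pi_\ell\subset\R\times\omega(T)$ and $\F(U;\R\times\omega(T))<+\infty$. By dominated convergence,
\[
\F(U;\Pi_\ell)\to\F(U;\R\times\omega(0))\qquad\text{and}\qquad\frac1\ell\int_{\Pi_\ell}V(U)\to B(0).
\]
Every convex body can be approximated from outside by smooth convex bodies with positive principal curvatures, see~\cite{Sch}. Since $U$ is Lipschitz, we can thus choose such a domain $\Omega_\ell\supset\Pi_\ell$ with
\[
|\Omega_\ell\setminus\Pi_\ell|\le1\qquad\text{and}\qquad\F(U;\Omega_\ell)\le\F(U;\Pi_\ell)+\delta .
\]
Let $a:=\frac12-\frac{6c}\ell$. Then $f_a=-W'+\frac c\ell V'$, so the energy of~\eqref{REG} in $\Omega_\ell$ is
\[
\E(u)=\F(u;\Omega_\ell)-\frac c\ell\int_{\Omega_\ell}V(u).
\]
Let $u_\ell$ minimize $\E$ among the functions with values in $[0,1]$ such that
\begin{equation}\label{CONS}
B(-t_0)\le\frac1\ell\int_{\Omega_\ell}V(u)\le B(t_0).
\end{equation}
For large $\ell$ the function $U$ is admissible, and so
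\begin{equation}\label{UP}
\limsup_{\ell\to+\infty}\E(u_\ell)\le E(0)-cB(0)+2\delta .
\end{equation}
Suppose that one of the inequalities in~\eqref{CONS} is an equality for $u_\ell$ along a sequence $\ell\to+\infty$. Lemma~\ref{L:LOW}, applied to the restrictions to $\Pi_\ell$, gives $\liminf\E(u_\ell)\ge E(\pm t_0)-cB(\pm t_0)$ along this sequence, for the corresponding sign. This contradicts~\eqref{DELTA} and~\eqref{UP}. Hence both inequalities are strict for all large $\ell$, and $u_\ell$ is a local minimizer by Lemma~\ref{L:SYM}, with the trivial group.

By~\eqref{CONS} and~\eqref{UP}, $\F(u_\ell;\Omega_\ell)$ stays bounded. On the other hand, $|\Omega_\ell|/\ell\to B(T)$, so the constants that satisfy~\eqref{CONS} remain in a compact subset of $(0,1)$. Their energy $\F$ is of order $\ell$. Thus $u_\ell$ is not constant for large $\ell$.

As $\ell$ ranges over all large real numbers, we obtain every $a<1/2$ close to $1/2$. The values $a>1/2$ follow by replacing $u$ with $1-u$.
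\end{proof}

\end{document}
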